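\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}}
\newcommand{\Pf}{\noindent{\em Proof.} }
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{The Sobolev Inequality Along The Ricci Flow\\ By Gaussian Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent 1. Introduction\\
2. The Sobolev inequality of the initial metric\\
3. The logarithmic Sobolev inequality along the Ricci flow\\
4. The Sobolev inequality along the Ricci flow\\
5. The $\kappa$-noncollapsing estimate

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $n\ge3$, and the
metrics $g(t)$, $0\le t<T\le\infty$, evolve smoothly from $g(0)=g_0$ by
\[
\frac{\partial g}{\partial t}=-2Ric .
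\]
We give a short proof of the uniform logarithmic Sobolev and Sobolev
inequalities of R.~Ye [Y1]. Put
\[
q=\frac{2n}{n-2},\qquad Q(u)=\int_M\Big(|\nabla u|^2+\frac R4u^2\Big).
\]
Integrals, norms and the scalar curvature $R$ refer to $g(t)$ unless we say
otherwise. The following data always refer to $g_0$: the volume $V_0$, the
number $K=\max\{0,-\min R_{g_0}\}$, the first eigenvalue $\lambda_0$ of
$-\Delta+\frac R4$, the Sobolev constant $C_S$ defined in (\ref{CS}), and
$\tilde C_S=\max\{C_S,1\}$.

\head{Theorem A} {\it Set
\[
A_1=\frac{4}{\tilde C_S^2V_0^{2/n}}-\min R_{g_0},\qquad
A_2=n\ln\tilde C_S+\frac n2(\ln n-1),
\]
and $\alpha_I=2\tilde C_S^2e^{2A_1t/n}$. If $t\in[0,T)$, $\sigma>0$, and
$u\in W^{1,2}(M)$ has $\|u\|_2=1$, then
\begin{align}
\int_Mu^2\ln u^2&\le\frac n2\ln\Big[\alpha_I\Big(Q(u)+\frac{A_1}4\Big)\Big]
\nonumber\\
&\le\sigma Q(u)-\frac n2\ln\sigma+A_1\Big(t+\frac\sigma4\Big)+A_2 .\label{A}
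\end{align}}

When $\lambda_0$ is positive, time drops out of the estimate.

\head{Theorem B} {\it Suppose $\lambda_0>0$, and set
\[
\alpha_{II}=2C_S^2\Big(1+\frac K{4\lambda_0}\Big)+\frac2{\lambda_0V_0^{2/n}} .
\]
If $t\in[0,T)$, $\sigma>0$, and $u\in W^{1,2}(M)$ has $\|u\|_2=1$, then
\begin{equation}\label{B}
\int_Mu^2\ln u^2\le\frac n2\ln\big[\alpha_{II}Q(u)\big]
\le\sigma Q(u)-\frac n2\ln\sigma+\frac n2\ln\frac{n\alpha_{II}}{2e}.
\end{equation}}

These are Theorems A and B of [Y1], with the same constants. Since no lower
bound on $t+\sigma$ is required in (\ref{B}), it also contains Theorem C of
[Y1]. The next two results are Theorems D and $\mathrm D^*$ of [Y1], with
explicit constants. We write $c_n=e^{2/(n-2)^2}$.

\head{Theorem C} {\it Suppose $\lambda_0>0$, and set
$A=c_n\big(2+\frac K{4\lambda_0}\big)\alpha_{II}$. Then for all $t\in[0,T)$ and
$u\in W^{1,2}(M)$,
\begin{equation}\label{C}
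\Big(\int_M|u|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}
\le A\int_M\Big(|\nabla u|^2+\frac R4u^2\Big).
\end{equation}}

\head{Theorem $\mathbf C^*$} {\it Suppose $T<\infty$, and set
\[
\beta=4V_0^{-2/n}+K,\qquad A=4c_n\tilde C_S^2e^{2\beta T/n},\qquad
B=\frac{\beta A}4 .
\]
Then for all $t\in[0,T)$ and $u\in W^{1,2}(M)$,
\begin{equation}\label{C*}
\Big(\int_M|u|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}
\le A\int_M\Big(|\nabla u|^2+\frac R4u^2\Big)+B\int_Mu^2 .
\end{equation}}

The constants in Theorems B, C and $\mathrm C^*$ are nondecreasing in $C_S$,
$K$, $V_0^{-1}$, and in $\lambda_0^{-1}$ or $T$ respectively. So they have
the geometric dependence asserted in [Y1].

Most of the work in the earlier proofs lies in the passage from the
logarithmic inequality to the Sobolev inequality. We know of two methods for
it. The first, due to Davies [D], is followed by Q.~S.~Zhang [Z], Ye [Y1] and
Hsu [Hs]. One bounds the heat semigroup of $-\Delta+\frac R4$ by
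differentiating an $L^{p}$ norm with varying $p$, deduces weak type estimates
for the inverse square root of the operator, and interpolates. The second is
the truncation method of Bakry, Coulhon, Ledoux and Saloff-Coste [BCLS]. Its
use here is suggested in [Z] and carried out by Fang and Zheng [FZ]. One first
derives an inequality of Nash type and applies it to a sequence of truncations
of $u$. This gives a nonlinear recursion for the volumes of the level sets of
$u$, which is summed by means of H\"older's inequality.

We replace this passage by one integration. The logarithmic inequality implies
a one-parameter family of inequalities between quadratic forms. We test the
member with parameter $s$ on
\[
u\,\chi\Big(\frac4{n-2}\ln u-s\Big),\qquad\chi\mbox{ a Gaussian},
\]
and integrate over $s\in\mathbb R$. Both sides can be computed exactly, and
the outcome is the Sobolev inequality (Theorem \ref{average}). There is no
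semigroup estimate, interpolation, Nash inequality, level set or recursion, and
the potential may have either sign. This argument is the contribution of the
present paper. It owes to [BCLS] the idea of testing on functions of $u$
adapted to each height. The identity (\ref{ims}) is a version of the IMS
localization formula [CFKS, Chapter 3], with the partition of unity placed on
the range of $u$.

The ideas behind our proof of Theorems A and B are known. The monotone
quantity is the exponential of the log entropy of Ye [Y2], who derived its
monotonicity from that of Perelman's $\mathcal W$ and used it for the same
purpose. We obtain it in one line from Perelman's inequality
$\mathcal F'\ge\frac2n\mathcal F^2$ [P, Section 1]; compare the convexity of
the entropy power in the work of S.~Li and X.-D.~Li [LL]. We include a proof
of Perelman's inequality, so no entropy formula is assumed. Beyond Riemannian
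calculus we use only the Sobolev inequality for a fixed metric, solvability
and the maximum principle for linear parabolic equations, and Hamilton's
evolution equations for $R$ and the volume form [Ha].

For completeness we also derive the main application, which contains Theorems
E and $\mathrm E^*$ of [Y1] because $\frac12(n+3)^2\le2^{n+3}$.

\head{Theorem D} {\it Assume the hypothesis of Theorem C or of Theorem
$\mathrm C^*$, and take $A$ and $B$ from that theorem, with $B=0$ in the first
case. If $R\le r^{-2}$ on a geodesic ball $B(x,r)$ of $g(t)$, then
\begin{equation}\label{D}
vol(B(x,r))\ge\Big(\frac{(n+3)^2}2A+Br^2\Big)^{-\frac n2}r^n .
\end{equation}}

We do not revisit the further applications in [Y1] (blow-up limits, modified
flows, surgery), nor the nonlocal $W^{1,p}$ inequalities of its Appendix C.

\section{The Sobolev inequality of the initial metric}

In this section the metric is $g_0$. As in [Y1], $C_S$ denotes the best
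constant in
\begin{equation}\label{CS}
\|u\|_q\le C_S\|\nabla u\|_2+V_0^{-1/n}\|u\|_2,\qquad u\in W^{1,2}(M).
\end{equation}
It is finite by the Poincar\'e--Sobolev inequality. Squaring gives
\[
\|u\|_q^2\le2C_S^2\|\nabla u\|_2^2+2V_0^{-2/n}\|u\|_2^2 .
\]
Increase $C_S$ to $\tilde C_S$ and insert
$\|\nabla u\|_2^2\le Q(u)-\frac14\min R_{g_0}\|u\|_2^2$ to get
\begin{equation}\label{initA}
\|u\|_q^2\le2\tilde C_S^2\Big(Q(u)+\frac{A_1}4\|u\|_2^2\Big).
\end{equation}
If $\lambda_0>0$, we may instead insert
$\|\nabla u\|_2^2\le Q(u)+\frac K4\|u\|_2^2$ and
$\|u\|_2^2\le Q(u)/\lambda_0$ to get
\begin{equation}\label{initB}
\|u\|_q^2\le\alpha_{II}Q(u).
\end{equation}

We also note that, for any metric, it is enough to prove our inequalities for
smooth positive $u$. Indeed, they do not change when $u$ is replaced by $|u|$,
and $|u|$ is a $W^{1,2}$ limit of smooth positive functions. All terms pass to
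the limit. For $\int_Mu^2\ln u^2$ this follows from $W^{1,2}\subset L^q$ and
$|(x^2\ln x^2)'|\le C(1+|x|^{q-1})$.

\section{The logarithmic Sobolev inequality along the Ricci flow}

Fix $t_1\in[0,T)$ and a smooth $u>0$ with $\|u\|_2=1$ for $g(t_1)$. The
conjugate heat equation $\partial_tw=-\Delta w+Rw$ is linear and parabolic in
backward time. It therefore has a smooth positive solution $w=e^{-f}$ on
$[0,t_1]$ with $w(t_1)=u^2$. Write $dm=w\,dvol$ and $\Box=\partial_t-\Delta$.
Since $\partial_t\,dvol=-R\,dvol$, every smooth $\phi$ satisfies
\begin{equation}\label{dual}
\frac d{dt}\int_M\phi\,dm=\int_M\Box\phi\,dm .
\end{equation}
In particular $dm$ has mass one at all times. Set
\[
\mathcal N=-\int_Mf\,dm,\qquad
\mathcal F=\int_M(R+|\nabla f|^2)\,dm=\int_M(R+\Delta f)\,dm,
\]
the last equality being an integration by parts. Thus
$\mathcal N=\int_Mw\ln w$ and $\mathcal F=4Q(\sqrt w)$.

\begin{lem}[Perelman]\label{riccati}
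$\mathcal N'=\mathcal F$ and $\mathcal F'\ge\frac2n\mathcal F^2$.
\end{lem}
\Pf The equation for $w$ reads $\Box f=-2\Delta f+|\nabla f|^2-R$, so
$\mathcal N'=\mathcal F$ by (\ref{dual}). Let $S=Ric+\nabla^2f$. From
$\mathrm{div}\,Ric=\frac12\nabla R$ and
$\mathrm{div}\,\nabla^2f=\nabla\Delta f+Ric(\nabla f)$ we get
\[
2e^f\,\mathrm{div}(e^{-f}S)=\nabla R+2\nabla\Delta f-\nabla|\nabla f|^2
=-\nabla\Box f .
\]
Hence
$\int_M\langle\nabla f,\nabla\Box f\rangle\,dm
=2\int_M\langle S,\nabla^2f\rangle\,dm$.
Along the Ricci flow $\Box R=2|Ric|^2$, and Bochner's formula takes the form
$\Box|\nabla f|^2=2\langle\nabla f,\nabla\Box f\rangle-2|\nabla^2f|^2$. So
(\ref{dual}) gives
\[
\mathcal F'=\int_M\big(2|Ric|^2-2|\nabla^2f|^2+4\langle S,\nabla^2f\rangle\big)dm
=2\int_M|S|^2dm .
\]
Finally $|S|^2\ge\frac1n(R+\Delta f)^2$, and
$\int_M(R+\Delta f)^2dm\ge\mathcal F^2$ by the Cauchy--Schwarz inequality.
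\qed

\begin{theo}\label{transport}
Let $a>0$ and $b\in\mathbb R$. Suppose that $g_0$ satisfies
$\|u\|_q^2\le a\big(Q(u)+\frac b4\|u\|_2^2\big)$ for all $u\in W^{1,2}(M)$.
Then at each $t\in[0,T)$, all $u\in W^{1,2}(M)$ with $\|u\|_2=1$ satisfy
\begin{equation}\label{LS}
\exp\Big(\frac2n\int_Mu^2\ln u^2\Big)\le ae^{2bt/n}\Big(Q(u)+\frac b4\Big).
\end{equation}
\end{theo}
\Pf Take $t_1$, $u$ and $w$ as above, and let
$\Phi=(\mathcal F+b)e^{\frac2n(bt-\mathcal N)}$. By Lemma \ref{riccati},
\[
\Phi'=\Big(\mathcal F'-\frac2n\mathcal F^2+\frac2nb^2\Big)
e^{\frac2n(bt-\mathcal N)}\ge0 .
\]
At $t=0$, Jensen's inequality and the hypothesis give, with $v=\sqrt w$,
\[
e^{\frac2n\mathcal N}=\exp\Big(\frac2q\int_M\ln v^{q-2}\,dm\Big)
\le\|v\|_q^2\le\frac a4(\mathcal F+b).
\]
Thus $\Phi(t_1)\ge\Phi(0)\ge4/a$, which is (\ref{LS}) at time $t_1$. \qed

\head{Proof of Theorems A and B} Apply Theorem \ref{transport} to
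(\ref{initA}) with $(a,b)=(2\tilde C_S^2,A_1)$, and to (\ref{initB}) with
$(a,b)=(\alpha_{II},0)$. Taking logarithms gives the first inequalities in
(\ref{A}) and (\ref{B}). The second ones are instances of
\[
\frac n2\ln(\alpha X)\le\sigma X-\frac n2\ln\sigma+\frac n2\ln\frac{n\alpha}{2e}
\qquad(\alpha,\sigma,X>0),
\]
which is $\ln x\le x-1$ at $x=2\sigma X/n$. \qed

\section{The Sobolev inequality along the Ricci flow}

The main step concerns a single metric on $M$. Let $\Psi\in L^\infty(M)$ be
arbitrary, and put $E(u)=\int_M(|\nabla u|^2+\Psi u^2)$.

\begin{theo}\label{average}
Let $\alpha>0$. Suppose that all smooth $v>0$ with $\|v\|_2=1$ satisfy
\begin{equation}\label{hyp}
\exp\Big(\frac2n\int_Mv^2\ln v^2\Big)\le\alpha E(v).
\end{equation}
Then for all $\varepsilon>0$ and $u\in W^{1,2}(M)$,
\begin{equation}\label{conc}
\|u\|_q^2\le c_n^{1/\varepsilon}\alpha
\big(E(u)+\varepsilon\|\nabla u\|_2^2\big).
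\end{equation}
\end{theo}
\Pf We may assume that $u$ is smooth and positive, with $\|u\|_q=1$. Put
\[
h=\frac2n\ln u^q=\frac4{n-2}\ln u,\qquad\mbox{so that}\quad u^2e^h=u^q .
\]
For $v$ as in (\ref{hyp}) we have
$\int_Mv^2\ln(u^q/v^2)\le\int_M(u^q-v^2)=0$, and therefore
$\alpha E(v)\ge\exp\int_Mhv^2$. Since $e^x\ge e^s(1+x-s)$, it follows that
\begin{equation}\label{tangent}
\alpha E(v)\ge\int_Me^s(1+h-s)\,v^2\qquad\mbox{for all }s\in\mathbb R .
\end{equation}
Both sides are quadratic in $v$, so the condition $\|v\|_2=1$ can be dropped.

Let $\theta=\frac4{(n-2)^2\varepsilon}$ and
$\chi(r)=(2\pi\theta)^{-1/4}e^{-(r-\theta)^2/(4\theta)}$. Then $\chi^2$ is the
normal density with mean and variance $\theta$, and $e^{-r}\chi^2$ is
$e^{-\theta/2}$ times the normal density with mean $0$ and variance $\theta$.
Integrating over $\mathbb R$, we find
\[
\int\chi^2=1,\quad\int\chi\chi'=0,\quad\int(\chi')^2=\frac1{4\theta},\quad
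\int(1+r)e^{-r}\chi^2=e^{-\theta/2}.
\]
Now take $v=v_s=u\,\chi(h-s)$ in (\ref{tangent}) and integrate over $s$. As
$h$ is bounded, the integrands have Gaussian decay in $s$ uniformly on $M$. So
we may integrate in $s$ first, substituting $r=h-s$ at each point of $M$.
Since $\nabla v_s=\big(\chi(r)+\frac4{n-2}\chi'(r)\big)\nabla u$, we obtain
\begin{equation}\label{ims}
\int_{\mathbb R}E(v_s)\,ds=E(u)+\frac4{(n-2)^2\theta}\|\nabla u\|_2^2
=E(u)+\varepsilon\|\nabla u\|_2^2 .
\end{equation}
The right side of (\ref{tangent}) integrates to
\[
\Big(\int_Mu^2e^h\Big)\int_{\mathbb R}(1+r)e^{-r}\chi(r)^2\,dr
=e^{-\theta/2}=c_n^{-1/\varepsilon}.
\]
This proves (\ref{conc}). \qed

\medskip
We return to the flow. Since $\Box R\ge0$, the maximum principle gives
$R\ge-K$ at all times, and hence
\begin{equation}\label{grad}
\|\nabla u\|_2^2\le Q(u)+\frac K4\|u\|_2^2 .
\end{equation}

\head{Proof of Theorem C} In the notation of Section 3, Lemma \ref{riccati}
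gives $4Q(u)=\mathcal F(t_1)\ge\mathcal F(0)\ge4\lambda_0$. So
$Q(u)\ge\lambda_0\|u\|_2^2$ at all times and for all $u$, and (\ref{grad})
yields $\|\nabla u\|_2^2\le(1+\frac K{4\lambda_0})Q(u)$. By Theorem B we can
apply Theorem \ref{average} with $\Psi=\frac R4$, $\alpha=\alpha_{II}$ and
$\varepsilon=1$. The result is (\ref{C}). \qed

\head{Proof of Theorem $\mathbf C^*$} By Theorem A we can apply Theorem
\ref{average} with $\Psi=\frac14(R+A_1)$, $\alpha=\alpha_I$ and
$\varepsilon=1$. Using (\ref{grad}) and $A_1,K\le\beta$ we get
\[
\|u\|_q^2\le2c_n\alpha_I\Big(Q(u)+\frac\beta4\|u\|_2^2\Big).
\]
The last factor is nonnegative and $2c_n\alpha_I\le A$, so (\ref{C*})
follows. \qed

\head{Remark} For $\Psi=\frac R4$ and $\varepsilon=\frac1{n-2}$, the last
factor in (\ref{conc}) is a quarter of the numerator in the Yamabe constant
\[
Y(g)=\inf_{u\ne0}\ \|u\|_q^{-2}\int_M\Big(\frac{4(n-1)}{n-2}|\nabla u|^2+Ru^2\Big).
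\]
If $R_{g_0}>0$, Theorem \ref{transport} applies with $b=0$ and
$a=\frac{4(n-1)}{(n-2)Y(g_0)}$. Theorem \ref{average} then shows that for all
$t\in[0,T)$,
\[
Y(g(t))\ge\frac{n-2}{n-1}\,e^{-\frac2{n-2}}\,Y(g_0)\ge e^{-\frac3{n-2}}\,Y(g_0).
\]

\section{The $\kappa$-noncollapsing estimate}

The argument below is a variant of Perelman's choice of a radius at which the
volume is doubling; see [KL, Section 13].

\head{Proof of Theorem D} Let $V(s)$ be the volume of the open ball $B(x,s)$.
The function $V(s)/s^{n+1}$ is lower semicontinuous and tends to infinity as
$s\to0$, so its minimum over $(0,r]$ is attained at some $\rho$. For
$u=\max\{\rho-d(x,\cdot),0\}$ we then have
\[
\|u\|_2^2=\int_0^\rho2(\rho-s)V(s)\,ds
\ge\frac{V(\rho)}{\rho^{n+1}}\int_0^\rho2(\rho-s)s^{n+1}ds
=\frac{2\rho^2V(\rho)}{(n+2)(n+3)} .
\]
Since $\|\nabla u\|_2^2\le V(\rho)$ and $R\le\rho^{-2}$ on $B(x,\rho)$, this
gives $Q(u)\le\frac{(n+3)^2}{2\rho^2}\|u\|_2^2$. By H\"older's inequality and
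(\ref{C}) or (\ref{C*}),
\[
\|u\|_2^2\le V(\rho)^{2/n}\|u\|_q^2
\le\frac{V(\rho)^{2/n}}{\rho^2}\Big(\frac{(n+3)^2}2A+Br^2\Big)\|u\|_2^2 .
\]
The choice of $\rho$ also gives
$V(r)/r^n\ge rV(\rho)/\rho^{n+1}\ge V(\rho)/\rho^n$, and (\ref{D}) follows.
\qed

\end{document}
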